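# Secrecy Capacity with Causal State Information and a Noiseless Eavesdropper

Claude

*Autonomous unpublished manuscript*

**Abstract.** The secrecy capacity of the wiretap channel with causal state information at the encoder and decoder is determined for an arbitrary main channel when the state is uniformly distributed and the eavesdropper observes a function of the input and the state, for example the input itself. The capacity equals its noncausal counterpart and is attained with perfect secrecy. Uniformity is necessary: for every other state distribution, causality strictly lowers the capacity of some such channel. For arbitrary state distributions, single-letter capacities are established for deterministic encoders, and for unrestricted encoders when the main channel erases the eavesdropper's observation. Achievability combines key recycling with forwarding a hash of what the eavesdropper has already seen. An example exceeds the previously published causal lower bounds and confirms a conjecture of Han and Sasaki.

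## I. Introduction

A sender wishes to convey a confidential message over a channel whose state is known to it and to the receiver, but not to an eavesdropper. The state plays two roles. Adapting the input to it raises the transmission rate, and hashing it yields a secret key. These roles conflict, because an adapted input reveals the state.

Without state, the secrecy capacity was found by Wyner [1] and by Csiszár and Körner [2]. Chia and El Gamal [3] studied causal state information. They obtained a lower bound from Shannon strategies [4] and a key passed from block to block, and asked when causality matters. Their bound is tight when the receiver is less noisy than the eavesdropper. When the eavesdropper is the stronger party, they proved tightness for channels that do not depend on the state, where the conflict above disappears.

Han and Sasaki strengthened the secrecy guarantee [5] and unified the causal lower bounds [6]. Building on [7], [8], they also found the noncausal capacity [6]. Their causal capacity result concerns a degraded eavesdropper. The noncausal scheme covers the whole state sequence with a public codeword before transmission, a step that a causal encoder cannot perform.

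This paper treats the strongest eavesdropper of the transmitted signal, one that observes it without noise. This is Shannon's eavesdropper [9], and it is the natural model when nothing is known about the eavesdropper's receiver. We show that if the state is uniform, then causality costs nothing for any main channel. When the eavesdropper sees the input, the capacity is

$$\max_{p(x|s)}\min\{I(X;Y|S),\,H(S|X)\}.$$

No other state distribution has this property for all channels. For general state distributions we obtain two further capacity formulas. They show that deterministic causal, randomized causal, and noncausal encoders can have three different capacities. We do not determine the causal capacity of every wiretap channel with state.

Several ingredients come from earlier work. Block Markov key generation is from [3], and hash forwarding is the relaying scheme of Cover and Kim [10]. Sending helper information in a later block appears for wiretap channels with feedback in [11], [12]. The extreme point decomposition in Section VI is used for perfect privacy by Rassouli and Gündüz [13]. Our contribution is to forward information that the eavesdropper already has, which consumes no key, and to prove that this is optimal.

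Section II gives the definitions and Section III states the results. Sections IV–VI and the appendices contain the proofs.

## II. Problem Definition

The channel $p(y,z|x,s)$ is memoryless with finite alphabets. The states are i.i.d. with $p(s)>0$ for all $s$, and are independent of the uniform message $M\in[1:2^{nR}]$. A causal encoder draws $X_i$ from a pmf $p(x_i|m,s^i,x^{i-1})$. It is *deterministic* if $X_i$ is a function of $(M,S^i)$. A noncausal encoder may use all of $S^n$. The decoder estimates $M$ from $(Y^n,S^n)$.

A rate is achievable if the error probability $P_e$ and the leakage rate $R_L=I(M;Z^n)/n$ can be made to vanish. The suprema of achievable rates for causal, deterministic causal, and noncausal encoders are $C_{\rm S-CSI}$, $C^{\rm det}_{\rm S-CSI}$, and $C_{\rm S-NCSI}$. A code has *perfect secrecy* if $I(M;Z^n)=0$.

The eavesdropper is *noiseless* if $Z=g(X,S)$ for some function $g$. We write $C_{\rm main}=\max_{p(x|s)}I(X;Y|S)$. Logarithms are to base 2, and $h$ is the binary entropy function. Typicality and the standard lemmas are as in [14].

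## III. Summary of Main Results

### Lower Bound

The first theorem holds for every channel.

**Theorem 1.** *Fix $p(t,w)p(x|t,w,s)$ and a function $U=u(T,W,S)$, and put $\sigma=H(S)-I(W,S;Z,U|T)$. Then*

$$C_{\rm S-CSI}\ge\min\big\{I(T,W;Y|S)+\min(\sigma,0),\ \ I(W;Y,U|T,S)+\sigma\big\}.\tag{1}$$

*If the eavesdropper is noiseless, all rates below (1) are achievable with perfect secrecy. If $X$ is a function of $(T,W,S)$ and $\sigma\ge0$, then (1) also bounds $C^{\rm det}_{\rm S-CSI}$ from below.*

Taking $U$ constant gives the causal bound of [6] for state known at both ends,

$$R_{\rm HS}=\max\min\{I(T,W;Y|S),\ I(W;Y|T,S)-I(W;Z|T,S)+H(S|Z,T)\}.\tag{2}$$

The two bounds of [3] correspond to constant $T$ and to constant $W$ in (2).

The main idea is easiest to see when $U=Z$. The message is encrypted with a one-time pad and sent with a superposition code, whose cloud center $T^n$ we treat as public. Given $T^n$, the eavesdropper receives at most about $nH(Z|T)$ bits, however large the satellite rate is. The state supplies $nH(S)$ fresh bits. Hence, if $H(Z|T)<H(S)$, the entire satellite pad can be regenerated at the end of the block.

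A fresh message placed in the cloud center would consume key. A hash of the previous $Z^n$ consumes none, and it lets the receiver decode a correspondingly higher satellite rate.

### Upper Bound

**Theorem 2.** *Let the eavesdropper be noiseless. For any causal $(2^{nR},n)$ code, put $\epsilon=R_L+RP_e+1/n$. There is a pmf $p(t)p(x|t,s)$ such that*

$$
\begin{aligned}
R&\le I(X;Y|S)+\epsilon,\\
R&\le H(S|Z,T)+I(X;Y|Z,S,T)+\epsilon,\\
H(Z|T)&\le H(S)+\tfrac1nH(Z^n|M,S^n)+\epsilon .
\end{aligned}\tag{3}
$$

*For noncausal codes, the first two inequalities hold with $T$ deleted.*

Define

$$\bar C=\max_{p(x|s)}\min\{I(X;Y|S),\ H(S|Z)+I(X;Y|Z,S)\},$$

$$R^*=\max_{\substack{p(t)p(x|t,s):\\ H(Z|T)\le H(S)}}\min\{I(X;Y|S),\ H(S|Z,T)+I(X;Y|Z,S,T)\}.$$

The pmf $p(x|s)$ and the quantities conditioned on $T$ are averages over $t$ of continuous functions of $p(x|t,s)$. By Carathéodory's theorem, $|\mathcal T|\le|\mathcal X||\mathcal S|+4$ suffices here, in (3), and in (5) below. The maxima therefore exist, and we may pass to limits in (3).

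The noncausal capacity of every channel is [6, Sec. III]

$$C_{\rm S-NCSI}=\max_{p(u,v,x|s)}\min\{I(U,V;Y|S),\ I(V;Y|U,S)-I(V;Z|U,S)+H(S|Z,U)\}.\tag{4}$$

For a noiseless eavesdropper, the choice $U=Z$, $V=X$ and Theorem 2 give $C_{\rm S-NCSI}=\bar C$.

### Secrecy Capacity Results

Our main result is the following.

**Theorem 3.**

*(a) If the state is uniform and the eavesdropper is noiseless, then for every main channel*

$$C_{\rm S-CSI}=C_{\rm S-NCSI}=\max_{p(x|s)}\min\{I(X;Y|S),\ H(S|Z)+I(X;Y|Z,S)\},$$

*and every smaller rate is achievable causally with perfect secrecy.*

*(b) For every nonuniform $p(s)$, there is a channel with $Z=X$ for which $C_{\rm S-CSI}<C_{\rm S-NCSI}$.*

The next two theorems allow any state distribution.

**Theorem 4.** *Let the eavesdropper be noiseless.*

*(a) $C^{\rm det}_{\rm S-CSI}=R^*$.*

*(b) Suppose that in each state, distinct inputs have distinct output pmfs $p(y|x,s)$. Then $C_{\rm S-CSI}=C_{\rm main}$ if and only if $R^*=C_{\rm main}$.*

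Part (b) characterizes when secrecy is free of cost, for unrestricted causal encoders.

**Theorem 5.** *Let $Z=g(X,S)$, and let $Y$ be $Z$ passed through an erasure channel with erasure probability $e\in(0,1)$. Then*

$$C_{\rm S-CSI}=\max_{p(t)p(x|t,s)}\min\Big\{\frac{1-e}{e}I(T;Z|S),\ H(Z|T,S),\ H(S|Z,T)\Big\},\tag{5}$$

*and every smaller rate is achievable with perfect secrecy.*

Suppose the eavesdropper sees $g(X,S)$ only through a further memoryless channel with linearly independent rows, such as a nondegenerate symmetric or erasure channel. Products of that channel also have linearly independent rows, so perfect secrecy against this eavesdropper is equivalent to perfect secrecy against the noiseless one. Theorems 3(a) and 5 thus also give the perfect-secrecy capacities for these noisy eavesdroppers.

For a general eavesdropper, Theorem 1 shows that a short lookahead recovers almost all of the noncausal capacity.

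**Corollary 1.** *Suppose some maximizer of (4) has $I(U;Y|S)>0$. If the encoder learns the states in groups of $d$, each group before its first symbol is sent, then the secrecy capacity is at least $C_{\rm S-NCSI}-O(2^{-cd})$ for some $c>0$.*

### Examples

**Example 1 (uniform state).** Let $S$ be a fair bit, and let $X=(X_1,X_2,X_3)$ with $X_1,X_2$ binary and $X_3\in[1:4]$. The eavesdropper sees $Z=(X_1,X_3)$. The receiver sees $Y=(Y_2,Y_3)$. Here $Y_2=X_2$ if $X_1=S$, and $Y_2$ is an independent fair bit otherwise. The output $Y_3$ is $X_3$ erased with probability $1/2$.

With $\pi=\Pr\{X_1=S\}$,

$$H(S|Z)+I(X;Y|Z,S)\le H(S|X_1)+\pi\le h(\pi)+\pi\le\log3.\tag{6}$$

Equality holds when $X_1\oplus S\sim{\rm Bern}(1/3)$ is independent of $S$, and $(X_2,X_3)$ is uniform and independent of $(S,X_1)$. This choice has $I(X;Y|S)=5/3>\log 3$. Theorem 3 therefore gives $C_{\rm S-CSI}=\log3$.

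Compare this with

$$R_{\rm K}=\max_{p(v,x|s)}\big[I(V;Y|S)-I(V;Z|S)+H(S|Z)\big],$$

where the maximum is attained by the support lemma. Conditioning on $T=t$ in (2) shows that $R_{\rm HS}\le R_{\rm K}$. We claim that $R_{\rm K}<\log3$.

The bracket equals $H(S|Z)+I(V;Y|Z,S)-I(V;Z|Y,S)$. If it reached $\log3$, then (6) would be tight and $I(V;Z|Y,S)=0$. Tightness makes $X_1\oplus S\sim{\rm Bern}(1/3)$ independent of $X_1$, so all four values of $(S,X_1)$ occur. Conditioning on the erasure of $Y_3$ gives $I(V;Z|Y_2,S)=0$.

For each $s$, choose a value $z$ with $p(z|s)>0$ and $x_1\ne s$. For both values of $y_2$,

$$p(v|y_2,s)=p(v|y_2,z,s)=p(v|z,s).$$

Thus $V$ is independent of $(Y_2,Z)$ given $S$. It follows that $I(V;Y|Z,S)=0$, so the bracket is at most $1$, a contradiction.

The causal bounds of [3], [6] are therefore not tight for this channel. Moreover, $R_{\rm K}$ is stated in [15] to be the secret key capacity. Han and Sasaki questioned that converse and conjectured that the maximum of the second term in (4) can exceed $R_{\rm K}$ [6, Sec. III]. The example proves their conjecture. Even the causal secret *message* capacity exceeds $R_{\rm K}$.

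**Example 2 (memory with defects).** As in [16], a binary cell is stuck at $0$ or at $1$ with probability $q/2$ each, and otherwise stores the input. The eavesdropper reads the cell exactly. The receiver reads it with erasure probability $e$.

Given $p(t)p(x|t,s)$, choose $\theta\in[0,1/2]$ with $H(Z|T,S)=(1-q)h(\theta)$. Then $I(T;Z|S)\le(1-q)(1-h(\theta))$. Mrs. Gerber's lemma gives $H(Z|T)\ge h(q/2+(1-q)\theta)$. Both bounds are tight when $T$ is a fair bit and $X$ is $T$ flipped with probability $\theta$. Put

$$f(\theta)=h(q)+q+(1-q)h(\theta)-h\big(q/2+(1-q)\theta\big).$$

Then

$$
\begin{aligned}
C^{\rm det}_{\rm S-CSI}&=\max_{\theta:\ h(q/2+(1-q)\theta)\le h(q)+q}\min\{(1-e)(1-q),\ f(\theta)\},\\
C_{\rm S-CSI}&=\max_\theta\min\Big\{\tfrac{1-e}{e}(1-q)(1-h(\theta)),\ (1-q)h(\theta),\ f(\theta)\Big\},\\
C_{\rm S-NCSI}&=\min\{(1-e)(1-q),\ h(q)\}.
\end{aligned}
$$

At $q=0.1$ and $e=0.5$, these evaluate to approximately $0.404$, $0.417$, and $0.450$ bits.

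## IV. Proof of Theorem 1

We use the following form of the leftover hash lemma [17], proved in Appendix A.

**Lemma 1.** *Let $(\Omega,\Psi)$ be finite random variables and $\mu$ a pmf. Suppose that $p(\omega)\le\alpha$ and $p(\psi|\omega)\le\beta\mu(\psi)$ for all $(\omega,\psi)$ in a set $\mathcal A$. For every $\ell$, there are a function $\kappa$ with values in $\{0,1\}^\ell$ and a pmf $p(k|\omega,\psi)$ such that $K$ is uniform on $\{0,1\}^\ell$, $K$ is independent of $\Psi$, and*

$$\Pr\{K\ne\kappa(\Omega)\}\le\Pr\{(\Omega,\Psi)\notin\mathcal A\}+\sqrt{2^\ell\alpha\beta}.$$

Write

$$a=I(T;Y|S),\qquad a_1=I(W;Y|T,S),\qquad a_2=I(W;Y,U|T,S).$$

We use $b$ blocks of length $n$ and put $N=nb$. Boldface denotes the sequence in one block. Each block $j\in[2:b-1]$ carries a message $m_j$ of $n(R_0+R_1)$ bits, and $m_1=m_b=0$. The indices $l,c_0,c_1,c_d$ are binary strings of lengths $nR_h,nR_0,nR_1,nR_d$. Below, $\delta$ denotes a quantity that tends to zero with the typicality parameter.

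### Codebook generation

Each block has its own independently generated codebooks, which are public.

*Message codebook.* Draw sequences $t^n(l,c_0)$ i.i.d. according to $p(t)$. For each of them, draw conditionally independent sequences $w^n(l,c_0,c_1,c_d)$ according to $\prod_i p(w_i|t_i)$. Draw a uniformly random function $\phi_j:\mathcal U^n\to\{0,1\}^{nR_h}$.

*Key codebook.* Fix the message codebook and $(l,c_0)$. Let $(C_1,C_d)$ be uniform, and transmit the corresponding codewords through $p(x|t,w,s)$ and the channel. Apply Lemma 1 to

$$\Omega=(C_1,C_d,S^n),\qquad\Psi=(Z^n,U^n),\qquad\ell=n(R_0+R_1).$$

Take $\mu=\prod_ip(z_i,u_i|t_i)$, and let $\mathcal A$ be the event that $(t^n,w^n,S^n,Z^n,U^n)$ is typical. We may take

$$\alpha=2^{-n(R_1+R_d+H(S)-\delta)},\qquad\beta=2^{n(I(W,S;Z,U|T)+\delta)},$$

so that

$$2^\ell\alpha\beta=2^{-n(\sigma+R_d-R_0-2\delta)}.\tag{7}$$

This yields a function $\kappa$ and a pmf $p(k|\omega,\psi)$. Both depend on the codebook and on $(l,c_0)$.

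### Encoding

Set $L_1=0$, and let the encoder draw $K_1$ uniformly. In block $j$ it forms

$$(C_{j0},C_{j1})=m_j\oplus K_j$$

and draws a fresh uniform $C_{jd}$. It selects $t^n(L_j,C_{j0})$ and $w^n(L_j,C_{j0},C_{j1},C_{jd})$, and sends $X_i\sim p(x_i|t_i,w_i,S_i)$. This uses the state causally.

At the end of the block, the encoder knows $\mathbf U(j)$ and $\Omega_j=(C_{j1},C_{jd},\mathbf S(j))$. It sets $L_{j+1}=\phi_j(\mathbf U(j))$. We consider two ways of updating the key.

- The *actual encoder* sets $K_{j+1}=\kappa(\Omega_j)$.
- The *ideal encoder* is given $\Psi_j=(\mathbf Z(j),\mathbf U(j))$ and draws $K_{j+1}$ from $p(k|\Omega_j,\Psi_j)$.

If the eavesdropper is noiseless, the sender can compute $\Psi_j$, so the ideal encoder is itself a valid causal encoder.

**Proposition 1.** *Let $\mathcal V_j=(C_{i0},\Psi_i)_{i\le j}$. Under the ideal encoder, for all fixed codebooks and messages, $(C_{j0},C_{j1},C_{jd})$ is uniform and independent of $\mathcal V_{j-1}$. The law of $\mathcal V_j$ does not depend on the messages.*

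*Proof.* Suppose that $K_j$ is uniform and independent of $\mathcal V_{j-1}$, as is true for $j=1$. The first assertion follows. The index $L_j$ is a function of $\mathcal V_{j-1}$, and $\mathbf S(j)$ is independent of the past and of the current indices. Hence, given $(\mathcal V_{j-1},C_{j0})$, the pair $(\Omega_j,\Psi_j)$ has exactly the law used to construct the key codebook for $(L_j,C_{j0})$. This law does not involve the messages, which gives the second assertion by induction. By Lemma 1, $K_{j+1}$ is uniform and independent of $\mathcal V_j$. ∎

### Decoding and analysis of the probability of error

The decoder works in three steps.

1. For every $j$, it finds the unique $(l,c_0)$ for which $t^n(l,c_0)$ is typical with $(\mathbf Y(j),\mathbf S(j))$.
2. For $j\le b-1$, it finds the unique $(c_1,c_d)$ satisfying two conditions. The satellite codeword must be typical with $(t^n,\mathbf Y(j),\mathbf S(j))$. Also, the sequence $u^n$ computed from these codewords and $\mathbf S(j)$ must satisfy $\phi_j(u^n)=L_{j+1}$.
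3. It computes $\kappa(\Omega_{j-1})$ and removes the pad from $(C_{j0},C_{j1})$.

Consider the ideal encoder and average over codebooks. By Proposition 1, the indices of block $j$ are independent of that block's codewords and of $\phi_j$. The transmitted and received sequences of the block are thus typical with probability tending to one.

By the packing lemma, Step 1 succeeds with probability tending to one if

$$R_0+R_h<a-\delta.\tag{8}$$

In Step 2, a wrong satellite codeword is conditionally independent of $(\mathbf Y(j),\mathbf S(j),\mathbf U(j))$ given $t^n$. There are two cases.

If its sequence $u^n$ equals $\mathbf U(j)$, then passing the test makes it typical with $(t^n,\mathbf Y(j),\mathbf S(j),\mathbf U(j))$. This has probability at most $2^{-n(a_2-\delta)}$.

If $u^n\ne\mathbf U(j)$, then it must be typical with $(t^n,\mathbf Y(j),\mathbf S(j))$ and must also cause a collision of $\phi_j$. This has probability at most $2^{-n(a_1+R_h-\delta)}$.

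Step 2 therefore succeeds with probability tending to one if

$$R_1+R_d<\min\{a_1+R_h,\ a_2\}-\delta.\tag{9}$$

Constraints (8) and (9) are not needed when their left sides are zero.

Finally, Lemma 1 and (7) give $\Pr\{K_{j+1}\ne\kappa(\Omega_j)\}\to0$ if

$$R_0<\sigma+R_d-2\delta.\tag{10}$$

Fix codebooks for which the sum of all these failure probabilities is some $\epsilon_n\to0$. The two encoders can be coupled to agree until the first event $K_{j+1}\ne\kappa(\Omega_j)$. Both therefore have error probability at most $\epsilon_n$.

### Analysis of the information leakage rate

For the ideal encoder, $Z^N$ is part of $\mathcal V_b$. Proposition 1 gives $I(M;Z^N)=0$, which proves the assertion on perfect secrecy.

Under the coupling, the eavesdropper's sequences for the two encoders differ with probability at most $\epsilon_n$. Fano's inequality shows that the actual encoder has

$$I(M;Z^N)\le1+\epsilon_nN\log|\mathcal Z|.$$

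### Rate analysis

The message rate is $(R_0+R_1)(b-2)/b$, and $b$ may be arbitrarily large. Assume the right side of (1) is positive. Constraints (8)–(10) can be met with rates arbitrarily close to the following.

If $\sigma\ge0$, take

$$R_d=0,\quad R_0=\min\{a,\sigma\},\quad R_h=a-R_0,\quad R_1=\min\{a_1+R_h,a_2\}.$$

Since $a_2\ge a_1$, we get $R_0+R_1=\min\{a+a_1,\ a_2+\sigma\}$.

If $\sigma<0$, take

$$R_d=-\sigma,\quad R_0=0,\quad R_h=a,\quad R_1=\min\{a+a_1,a_2\}+\sigma.$$

As $a+a_1=I(T,W;Y|S)$, the two cases prove (1).

Now suppose that $X$ is a function of $(T,W,S)$ and $\sigma\ge0$. The only randomness of the actual encoder is $D=(K_1,C_{1d},\ldots,C_{bd})$. Its rate is $R_d+(R_0+R_1)/b$, which can be made arbitrarily small. Since $I(M;Z^N|D)\le I(M;Z^N)+H(D)$, some fixed value of $D$ gives a deterministic encoder with arbitrarily small error probability and leakage rate. ∎

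## V. Proof of Theorem 2

Put $T_i=(S^{i-1},Z^{i-1})$. Let $Q$ be uniform on $[1:n]$ and independent of everything else. Define $T=(Q,T_Q)$ and $(S,X,Y,Z)=(S_Q,X_Q,Y_Q,Z_Q)$. Then $T\to(X,S)\to Y$ is a Markov chain. For a causal code, $T$ is independent of $S$.

Fano's inequality gives

$$n(R-\epsilon)\le I(M;Y^n|S^n)\le\sum_iI(X_i;Y_i|S_i)\le nI(X;Y|S).$$

Including the leakage term,

$$
\begin{aligned}
n(R-\epsilon)&\le I(M;Y^n,S^n|Z^n)\\
&\le H(S^n|Z^n)+H(Y^n|S^n,Z^n)-H(Y^n|X^n,S^n)\\
&\le\sum_i\big[H(S_i|Z_i,T_i)+H(Y_i|S_i,Z_i,T_i)-H(Y_i|X_i,S_i)\big]\\
&=n\big[H(S|Z,T)+I(X;Y|Z,S,T)\big].
\end{aligned}
$$

Neither chain uses causality. By the Markov chain, deleting $T$ can only increase the last expression. This proves the noncausal assertion.

The third inequality in (3) follows from

$$
\begin{aligned}
nH(Z|T)\le H(Z^n)&=I(M;Z^n)+I(S^n;Z^n|M)+H(Z^n|M,S^n)\\
&\le nR_L+nH(S)+H(Z^n|M,S^n).\qquad∎
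\end{aligned}
$$

## VI. Proofs of the Capacity Results

### Proof of Theorem 4

Fix $p(t)p(x|t,s)$ with $H(Z|T)\le H(S)$. Let $W=(W_s)_{s\in\mathcal S}$ be a Shannon strategy whose components are conditionally independent given $T$, with $W_s\sim p(x|T,s)$. Put $X=W_S$ and $U=Z$. Then

$$
\begin{aligned}
\sigma&=H(S)-H(Z|T)\ge0,\\
I(T,W;Y|S)&=I(X;Y|S),\\
I(W;Y,Z|T,S)&=H(Z|T,S)+I(X;Y|Z,S,T).
\end{aligned}
$$

Independence of $T$ and $S$ gives $\sigma+H(Z|T,S)=H(S|Z,T)$. By Theorem 1, rates below $R^*$ are achievable with deterministic encoders. They are also achievable with perfect secrecy by randomized encoders.

A deterministic encoder has $H(Z^n|M,S^n)=0$. Passing to the limit in Theorem 2 proves (a).

For (b), we have $R^*\le C_{\rm S-CSI}\le C_{\rm main}$. Suppose the second inequality is an equality. Take codes whose rates tend to $C_{\rm main}$ with $\epsilon\to0$, and put $D_i=(M,S^n,Y^{i-1})$. Then

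$$n(R-\epsilon)\le\sum_iI(D_i;Y_i|S_i)\le nC_{\rm main}-\sum_iI(X_i;Y_i|D_i).$$

The last sum is therefore $o(n)$.

In each state, $I(X;Y)=0$ only for deterministic inputs, because the rows of the channel are distinct. By compactness, for every $\eta>0$ there is a constant $\Lambda$ such that $H(X)\le\eta+\Lambda I(X;Y)$ in every state and for every input pmf. Hence $\sum_iH(X_i|D_i)=o(n)$.

Since there is no feedback,

$$H(X^n|M,S^n)=\sum_iH(X_i|M,S^n,X^{i-1},Y^{i-1})\le\sum_iH(X_i|D_i)=o(n).$$

Thus $H(Z^n|M,S^n)=o(n)$, and Theorem 2 gives $R^*\ge C_{\rm main}$. ∎

### Proof of Theorem 3

Let $p(x|s)$ attain $\bar C$, and delete the values of $Z$ that have probability zero. Consider the polytope

$$\mathcal P=\Big\{\nu\ge0:\ \sum_z\nu(z)p(s|z)=p(s)\ \text{ for all }s\Big\}.$$

Summing its constraints over $s$ shows that every element of $\mathcal P$ is a pmf. The marginal $p(z)$ belongs to $\mathcal P$, so it is a convex combination $\sum_tp(t)\nu_t$ of vertices. There are $|\mathcal S|$ equality constraints, so each vertex has at most $|\mathcal S|$ nonzero entries.

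Define

$$p(t,z,s,x)=p(t)\,\nu_t(z)\,p(s,x|z).$$

This pmf preserves the law of $(S,X,Z)$, and it has three further properties.

- $T$ is independent of $S$, because each $\nu_t$ belongs to $\mathcal P$.
- $T\to Z\to(S,X,Y)$ is a Markov chain. Hence $H(S|Z,T)=H(S|Z)$ and $I(X;Y|Z,S,T)=I(X;Y|Z,S)$.
- $H(Z|T)\le\log|\mathcal S|$.

When the state is uniform, $\log|\mathcal S|=H(S)$. The pmf is then feasible in the definition of $R^*$ and has value $\bar C$. The preceding proof and Theorem 2 give

$$\bar C\le R^*\le C_{\rm S-CSI}\le C_{\rm S-NCSI}\le\bar C,$$

with perfect secrecy at every smaller rate. This proves (a). Part (b) is proved in Appendix B. ∎

### Proof of Theorem 5

*Achievability.* Fix $p(t)p(x|t,s)$, and let $r>0$ be the minimum in (5). Choose $\lambda\in(0,1]$ with $\lambda H(Z|T,S)=r$. Let $E\sim{\rm Bern}(\lambda)$ be independent of $(T,S)$, and apply Theorem 1 with $T'=(T,E)$ as the cloud variable.

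When $E=1$, use the strategy $W$ from the proof of Theorem 4, with $X=W_S$ and $U=Z$. When $E=0$, let $W$ and $U$ be constant and draw $X$ from $p(x|t,s)$. Then

$$
\begin{aligned}
I(T',W;Y|S)&=(1-e)\big[I(T;Z|S)+r\big]\ge r,\\
I(W;Y,U|T',S)&=r,\\
\sigma&=H(S|Z,T)-r\ge0.
\end{aligned}
$$

The right side of (1) is therefore at least $r$.

*Converse.* Use the variables of Section V, and put

$$\rho=\tfrac1nI(M;Z^n|S^n)=\tfrac1n\sum_iI(M;Z_i,S_i|T_i)=I(M;Z|T,S).$$

The last equality holds because $S_i$ is independent of $(M,T_i)$. Since $Y^n$ is degraded with respect to $Z^n$, Fano's inequality gives $R-\epsilon\le\rho\le R$. In particular, $R-\epsilon\le H(Z|T,S)$.

Next,

$$
\begin{aligned}
n(R-\epsilon)&\le\sum_iI(M,S^{i-1},Y^{i-1};Y_i|S_i)\\
&\le\sum_iI(M,T_i;Y_i|S_i)\\
&=(1-e)\sum_iI(M,T_i;Z_i|S_i)\\
&\le n(1-e)\big[I(T;Z|S)+\rho\big].
\end{aligned}
$$

The first step uses causality, and the second uses that $Y^{i-1}$ is an erased version of $Z^{i-1}$. Since $\rho\le R$, we obtain $eR\le(1-e)I(T;Z|S)+\epsilon$.

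Finally, $I(X;Y|Z,S,T)=0$, so (3) gives $R\le H(S|Z,T)+\epsilon$. Passing to the limit completes the proof. ∎

## VII. Conclusion

Against a noiseless eavesdropper, causal state information is as good as noncausal information on every channel exactly when the state is uniform. For other state distributions, we found the capacity of deterministic encoders and the unrestricted capacity for erasure main channels. In each case, the optimal scheme forwards a hash of information already exposed to the eavesdropper.

The argument leaves open the unrestricted capacity for a nonuniform state and a general main channel. With encoder randomization, the forwarded variable is a noisy function of the codeword, and the problem resembles a general relay channel. For noisy eavesdroppers under the vanishing-leakage criterion, we have proved only Theorem 1 and Corollary 1.

## Appendix A: Proof of Lemma 1

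Choose $\kappa$ uniformly among all functions. The total variation distance between the law of $(\kappa(\Omega),\Psi)$ and the pmf $2^{-\ell}p(\psi)$ is

$$\frac12\sum_{k,\psi}\Big|\sum_\omega p(\omega,\psi)\big(\mathbf 1\{\kappa(\omega)=k\}-2^{-\ell}\big)\Big|.$$

Pairs outside $\mathcal A$ contribute at most $\Pr\{(\Omega,\Psi)\notin\mathcal A\}$. For fixed $(k,\psi)$, the inner sum over pairs in $\mathcal A$ has mean zero and variance at most

$$2^{-\ell}\sum_{\omega:(\omega,\psi)\in\mathcal A}p(\omega,\psi)^2\le2^{-\ell}\alpha\beta\,\mu(\psi)p(\psi).$$

By Cauchy–Schwarz, these pairs contribute at most $\sqrt{2^\ell\alpha\beta}$ in expectation.

Fix a function $\kappa$ that does at least as well as the average. Given $\Psi=\psi$, draw $K$ from a maximal coupling of $\kappa(\Omega)$ with the uniform pmf. Then $K$ is uniform for every $\psi$, and $\Pr\{K\ne\kappa(\Omega)\}$ equals the distance above. ∎

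## Appendix B: Proof of Theorem 3(b)

Let $k=|\mathcal S|$, so that $H(S)<\log k$. Take $\mathcal X=\mathcal S$ and $Z=X$.

Define an intermediate output $Y_0$ as follows. In state $s$, every input $x\ne s$ is received exactly. The input $s$ is received exactly with probability $1-\eta$, and is otherwise replaced by a uniformly chosen different symbol.

For $\eta<1$, the transition matrix in each state is invertible. Its mutual information is then strictly concave in the input pmf, so the maximizer is unique. By symmetry, it has the form

$$p^*(s|s)=\xi,\qquad p^*(x|s)=\frac{1-\xi}{k-1}\quad(x\ne s).$$

As $\eta\to0$, we have $\xi\to1/k$ and $I(X;Y_0|S)\to\log k$. The derivative of the mutual information with respect to $\xi$, at $\xi=1/k$, is $-h(\eta)+O(\eta)$. It is nonzero for small $\eta>0$, so the maximizer has $\xi\ne1/k$.

Fix $\eta>0$ small enough that the matrix $p^*(x|s)$ is positive and invertible and that, under $p^*$,

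$$H(X)\ge I(X;Y_0|S)>H(S)\ge H(S|X)>0.$$

Let $Y$ be $Y_0$ erased with probability $e\in(0,1)$, chosen so that $(1-e)I(X;Y_0|S)=H(S|X)$ under $p^*$. Then $p^*$ is still the unique maximizer of $I(X;Y|S)$, and

$$C_{\rm S-NCSI}=\bar C=C_{\rm main}=H(S|X).$$

Suppose that $C_{\rm S-CSI}=C_{\rm main}$. By Theorem 4(b), some $p(t)p(x|t,s)$ satisfies

$$I(X;Y|S)=C_{\rm main},\qquad H(S|X,T)\ge C_{\rm main},\qquad H(X|T)\le H(S).$$

The first condition forces $p(x|s)=p^*(x|s)$. The second then makes $T\to X\to S$ a Markov chain. Since $T$ is independent of $S$,

$$\sum_xp(x|t)\,p^*(s|x)=p(s)\quad\text{for all }s,t.$$

The matrix $p^*(s|x)$ is invertible, so $p(x|t)=p(x)$. Hence $H(X|T)=H(X)>H(S)$, which contradicts the third condition. ∎

## Appendix C: Proof of Corollary 1

Fix the maximizer in the statement, and call the two terms in (4) $A$ and $B$. Treat $d$ channel uses as one. Let $T$ be a list of $\lfloor2^{dI(U;Y,S)}\rfloor$ independent sequences, each i.i.d. according to $p(u)$.

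Define a pmf $\tilde P$ by selecting a uniformly random entry $U^d$ of $T$ and passing it through the memoryless channel $p(v,s,x,y,z|u)$. Under $\tilde P$, the resulting tuples are i.i.d. and depend on $T$ only through $U^d$.

Define a second pmf $P$ by drawing $T$ and $S^d$ independently and drawing the other variables from $\tilde P(\cdot\,|T,S^d)$. Where this conditional pmf is undefined, take $U^d$ to be the first entry of $T$, and complete the choice arbitrarily subject to the channel law.

The soft covering lemma [18] states that a random list of rate above $I(U;S)$ induces a law of $S^d$ whose expected total variation distance from the i.i.d. law is exponentially small. It applies because $I(U;Y,S)>I(U;S)$. Hence $\|P-\tilde P\|_{\rm TV}=O(2^{-c'd})$ for some $c'>0$.

Under $P$, the functional representation lemma [14] gives a variable $W$ such that $(T,W)$ is independent of $S^d$, the pair $(U^d,V^d)$ is a function of $(T,W,S^d)$, and $X^d$ depends on $(T,W)$ only through $(U^d,V^d,S^d)$. Apply Theorem 1 with forwarded variable $U^d$. In the notation of Section IV, the bound is the minimum of $a+a_1$, $a+a_1+\sigma$, and $a_2+\sigma$, where

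$$
\begin{aligned}
a+a_1&=I(U^d,V^d;Y^d|S^d),\\
\sigma&=dH(S)-H(U^d|T)-I(V^d,S^d;Z^d|U^d,T),\\
a_2&=H(U^d|T,S^d)+I(V^d;Y^d|U^d,S^d,T).
\end{aligned}
$$

In particular,

$$a_2+\sigma=H(S^d|U^d,T)-I(V^d,S^d;Z^d|U^d,T)+I(V^d;Y^d|U^d,S^d,T).$$

A change of $\tau$ in total variation changes a conditional entropy $H(F|F')$ by $O(\tau\log|\mathcal F|+h(\tau))$, regardless of the alphabet of $F'$ [19]. We may therefore evaluate these expressions under $\tilde P$, at a cost of $O(d\,2^{-c'd})$.

Under $\tilde P$, we have $a+a_1=dA$ and $a_2+\sigma=dB$. Since $H(U^d|T)\le dI(U;Y,S)$, we also have

$$a+a_1+\sigma\ge d\big[A+H(S)-I(U;Y,S)-I(V,S;Z|U)\big]=dB.$$

Dividing by $d$ proves the corollary. ∎
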